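\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Extender entropy, preimages, and conjugacy]{Extender entropy, preimages, and conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
French and Pavlov proved that the extender entropy of a shift space is a conjugacy invariant, although a factor map can raise it. We give a short proof from a different monotonicity property: extender entropy cannot increase when a shift space is replaced by its full preimage under a sliding block code, and conjugate shift spaces are full preimages of one another. As an application, we recover the invariance of zero follower entropy and correct a constant in the estimate behind it.
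\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The usual proof that topological entropy is a conjugacy invariant has two steps. Entropy cannot increase under a factor map, and conjugate systems are factors of one another.

The extender entropy $h_E$ of a shift space is the exponential growth rate of the number of extender sets of $n$-letter words. French and Pavlov introduced it in \cite{FP}, building on \cite{KM} and \cite{french}, and their main theorem is that it is a conjugacy invariant \cite[Theorem 3.3]{FP}. Callard, Paviet Salomon, and Vanier \cite{CPV} have since studied this invariant for $\mathbb{Z}^d$ shift spaces. The usual proof does not apply, because a factor map can raise $h_E$ \cite[Theorem 3.7]{FP}. Instead, the proof in \cite{FP} splits a conjugacy into a higher-block recoding and a $1$-block conjugacy. It characterizes equality of extender sets after the recoding, and then treats the $1$-block map by taking a union over all lifts of a word and exchanging their central subwords.

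In this work, we restore the two-step proof by using preimages in place of images. If $X = \theta^{-1}(Y)$ for a sliding block code $\theta$ between full shifts, then $h_E(X) \leq h_E(Y)$ (Theorem~\ref{preimage}); this is read off from a single identity. Every conjugacy $X \rightarrow Y$ extends to such a code: encode, decode, and print an error symbol wherever the input is not recovered. Invariance follows (Theorem~\ref{main}).

There is no recoding, no union over lifts, and no exchange of subwords. The saving comes from separating the counting from the invertibility. The counting step involves one code, which need not be injective or surjective, and the step that uses the inverse involves no words or radii. The only outside result in the argument is the Curtis--Hedlund--Lyndon theorem. We discuss the origins of its ingredients at the end of Section~\ref{defns}.

As an application, the same code gives the other invariance theorem of \cite{FP}, that conjugacy preserves zero follower entropy (Corollary~\ref{zero}). The constant in our estimate (Theorem~\ref{follower}) depends on the alphabet, unlike the one stated in \cite[Theorem 3.4]{FP}, and we show that such a dependence is necessary (Theorem~\ref{example}). Nothing in Section~\ref{apps} is needed for the main theorem. All references to statements in \cite{FP} are to its arXiv version.

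\section{Definitions and preliminaries}
\label{defns}

Throughout, $A$ and $B$ are finite alphabets.

\begin{definition}
A \textbf{shift space} is a nonempty closed set $X \subseteq A^{\mathbb{Z}}$ with $\sigma(X) = X$, where $(\sigma x)(i) = x(i+1)$. We write $L(X)$ for the set of finite words occurring in its points, and $L_n(X)$ for those of length $n$. A \textbf{conjugacy} is a homeomorphism between shift spaces which commutes with $\sigma$.
\end{definition}

We use $u$ for left-infinite sequences and $v$ for right-infinite sequences. For a finite word $w$, the concatenation $uwv$ is a bi-infinite sequence up to a shift, so the statement $uwv \in X$ is unambiguous.

\begin{definition}
The \textbf{extender set} and \textbf{follower set} of $w \in L(X)$ are
\[
E_X(w) = \{(u,v) : uwv \in X\}, \qquad F_X(w) = \{v : uwv \in X \text{ for some } u\}.
\]
Put $E_X(n) = \{E_X(w) : w \in L_n(X)\}$ and $F_X(n) = \{F_X(w) : w \in L_n(X)\}$. The \textbf{extender entropy} and \textbf{follower entropy} of $X$ are
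\[
h_E(X) = \lim_{n \rightarrow \infty} \frac{1}{n} \log |E_X(n)|, \qquad h_F(X) = \limsup_{n \rightarrow \infty} \frac{1}{n} \log |F_X(n)|.
\]
None of these objects changes if unused letters are added to the alphabet.
\end{definition}

\begin{remark}
We recall from \cite{FP} two facts about this definition. First, using finite words $u,v$ gives the same counts. Indeed, the finite version of each set consists of the truncations of members of the infinite version, and it determines the infinite version by compactness. Second, the limit exists. If $E_X(w_1) = E_X(w_1')$ and $E_X(w_2) = E_X(w_2')$, then
\[
uw_1w_2v \in X \iff uw_1'w_2v \in X \iff uw_1'w_2'v \in X,
\]
so $|E_X(m+n)| \leq |E_X(m)| \, |E_X(n)|$ and Fekete's lemma applies.
\end{remark}

\begin{definition}
A \textbf{sliding block code} of \textbf{radius} $k$ is a map $\theta: A^{\mathbb{Z}} \rightarrow B^{\mathbb{Z}}$ given by $\theta(x)(i) = \Theta(x(i-k) \ldots x(i+k))$ for some rule $\Theta: A^{2k+1} \rightarrow B$. We also let $\theta$ act on finite words and one-sided sequences, by applying $\Theta$ in order to each window of $2k+1$ consecutive letters. It thus shortens a finite word by $2k$ letters.
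\end{definition}

Our codes are always defined on a full shift. The Curtis--Hedlund--Lyndon theorem \cite[Theorem 6.2.9]{LM} says that a continuous shift-commuting map between shift spaces $X \subseteq A^{\mathbb{Z}}$ and $Y \subseteq B^{\mathbb{Z}}$ is given by a rule $L_{2k+1}(X) \rightarrow B$ for some $k$. Defining the rule arbitrarily on the remaining words extends the map to a sliding block code $A^{\mathbb{Z}} \rightarrow B^{\mathbb{Z}}$.

We close this section with the sources of the ideas used below. Describing an extender set by two boundary words and an extender set in another shift space is already the basis of the count in \cite{FP}. Related comparisons occur in the study of syntactic semigroups under conjugacy, where extender sets are called contexts; see \cite{CS}. The proof of Theorem~\ref{preimage} is modeled on the classical proof that preimages of regular languages under sequential maps are regular. Checking locally that one code undoes another is also a standard device; compare \cite[Theorem 2.1.10]{LM} and \cite[Proposition 3.1]{BM}. Our contribution is to build this check into the code, so that invariance of $h_E$ becomes a case of monotonicity.

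\section{The behavior of extender entropy under preimages and conjugacies}
\label{behavior}

\begin{theorem}\label{preimage}
Let $\theta: A^{\mathbb{Z}} \rightarrow B^{\mathbb{Z}}$ be a sliding block code, and let $X$ and $Y$ be shift spaces with $X = \theta^{-1}(Y)$. Then $h_E(X) \leq h_E(Y)$.
\end{theorem}

\begin{proof}
Let $\theta$ have radius $k$, let $w \in L_n(X)$ with $n > 2k$, and let $p$ and $q$ be the prefix and suffix of $w$ of length $2k$. Each window of $uwv$ either starts in $u$, lies within $w$, or ends in $v$, so $\theta(uwv) = \theta(up) \, \theta(w) \, \theta(qv)$. Since $X = \theta^{-1}(Y)$,
\begin{equation}\label{key}
E_X(w) = \bigl\{ (u,v) : (\theta(up), \theta(qv)) \in E_Y(\theta(w)) \bigr\}.
\end{equation}
Thus $E_X(w)$ is determined by $p$, $q$, and the extender set of $\theta(w) \in L_{n-2k}(Y)$. Hence $|E_X(n)| \leq |A|^{4k} \, |E_Y(n-2k)|$, which gives $h_E(X) \leq h_E(Y)$.
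\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{FP}}]\label{main}
Conjugate shift spaces have the same extender entropy.
\end{theorem}

\begin{proof}
Extend a conjugacy $X \rightarrow Y$ and its inverse to sliding block codes $f: A^{\mathbb{Z}} \rightarrow B^{\mathbb{Z}}$ and $g: B^{\mathbb{Z}} \rightarrow A^{\mathbb{Z}}$. Take a symbol $\# \notin B$, and for $x \in A^{\mathbb{Z}}$ put
\begin{equation}\label{check}
\theta(x)(i) =
\begin{cases}
f(x)(i) & \text{if } g(f(x))(i) = x(i), \\
\# & \text{otherwise.}
\end{cases}
\end{equation}
Then $\theta: A^{\mathbb{Z}} \rightarrow (B \cup \{\#\})^{\mathbb{Z}}$ is a sliding block code, because $f$ and $g \circ f$ are.

If $x \in X$, then $g(f(x)) = x$, so $\theta(x) = f(x) \in Y$. Conversely, if $\theta(x) \in Y$, then $\theta(x)$ contains no $\#$, so $f(x) = \theta(x) \in Y$ and $x = g(f(x)) \in X$. Thus $X = \theta^{-1}(Y)$, and $h_E(X) \leq h_E(Y)$ by Theorem~\ref{preimage}. By symmetry, equality holds.
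\end{proof}

\begin{remark}
The same argument covers one-sided and multidimensional shift spaces, since the proof that $X = \theta^{-1}(Y)$ makes no use of the index set. In the one-sided case, windows extend only to the right, and (\ref{key}) holds with $u$ finite.

Over $\mathbb{Z}^d$, as in \cite{CPV}, the extender set of a pattern $w$ on $[1,n]^d$ consists of the configurations $z$ on the complement with $z \cup w \in X$. On $[k+1,n-k]^d$, the point $\theta(z \cup w)$ equals $\theta(w)$. Elsewhere it depends only on $z$ and on the letters of $w$ outside $[2k+1,n-2k]^d$. Hence
\[
|E_X(n)| \leq |A|^{4kdn^{d-1}} \, |E_Y(n-2k)|,
\]
and the first factor does not contribute to the limit of $n^{-d} \log |E_X(n)|$.
\end{remark}

\section{Applications}
\label{apps}

The code (\ref{check}) also controls follower sets. As in \cite{FP}, the idea is to describe a follower set in one shift space by boundedly many follower sets in the other.

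\begin{theorem}\label{follower}
Let $X \subseteq A^{\mathbb{Z}}$, and suppose that a conjugacy $X \rightarrow Y$ and its inverse are given by rules of radii $r$ and $s$. Then $h_F(X) \leq |A|^{2(r+s)} \, h_F(Y)$.
\end{theorem}

\begin{proof}
Take $f$, $g$, and $\theta$ as in (\ref{check}), with radii $r$, $s$, and $k = r+s$. Let $w \in L_n(X)$ with $n > 2k$, and let $q$ be its suffix of length $2k$. We claim that
\begin{equation}\label{union}
F_X(w) = \bigcup_{t \in A^{2k}, \ tw \in L(X)} \bigl\{ v : \theta(qv) \in F_Y(\theta(tw)) \bigr\}.
\end{equation}
The condition in braces says that $\theta(twv) = \theta(tw)\theta(qv)$ is a right tail of a point of $Y$. If $uwv \in X$, this holds with $t$ the last $2k$ letters of $u$.

Conversely, suppose that it holds for some $t$. Choose $x \in A^{\mathbb{Z}}$ ending in $twv$, with $w$ starting at coordinate $0$. Then some $y \in Y$ agrees with $\theta(x)$ on $[-k,\infty)$. Since $y$ contains no $\#$, we have $y = f(x)$ and $g(f(x)) = x$ on $[-k,\infty)$. Since $s \leq k$, it follows that $g(y) = g(f(x)) = x$ on $[0,\infty)$. So $wv$ is a right tail of $g(y) \in X$, which proves (\ref{union}).

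Put $N = |A|^{2k}$. There are $N$ choices of $q$, and each of the $N$ words $t$ either is absent from the union or supplies one member of $F_Y(n)$. Hence $|F_X(n)| \leq N(1 + |F_Y(n)|)^N$, and $h_F(X) \leq N h_F(Y)$.
\end{proof}

Applying this to a conjugacy and to its inverse gives the following.

\begin{corollary}[{\cite[Corollary 3.5]{FP}}]\label{zero}
For conjugate shift spaces $X$ and $Y$, we have $h_F(X) = 0$ if and only if $h_F(Y) = 0$.
\end{corollary}

The estimate in \cite[Theorem 3.4]{FP} is stated with the constant $2(r+s)$. Its proof produces collections of up to $|A|^{2(r+s)}$ follower sets, but then counts only collections of size at most $2(r+s)$. This does not affect the corollary. However, a many-track version of the construction in \cite[Theorem 3.6]{FP} shows that no constant depending only on the radii can work.

\begin{theorem}\label{example}
For every $C > 0$, there is a conjugacy $X \rightarrow Y$ of radius $0$, with inverse of radius $1$, such that $h_F(Y) > C h_F(X)$.
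\end{theorem}

\begin{proof}
Let $D = \{0,1,c\}$, and let $M \subseteq D^{\mathbb{Z}}$ be the familiar mirror shift: a point contains at most one $c$, and is symmetric about that $c$ if there is one. The words $wc$ with $w \in \{0,1\}^n$ have distinct follower sets, so $0 < h_F(M) < \infty$.

Fix an integer $m > C$. For a word or sequence $z$ over the product alphabet $D^m$, write $z_1, \ldots, z_m$ for its tracks. Take new letters $a_j, b_j$ for $1 \leq j \leq m$. Let $X$ consist of all points of $(D^m)^{\mathbb{Z}}$, the constant sequences on the letters $a_j$, and all shifts of the sequences
\[
\ldots a_j a_j a_j b_j z, \qquad z \in (D^m)^{\mathbb{N}}, \quad z_j \text{ a right tail of a point of } M.
\]
This set is closed and shift-invariant. Let $Y$ be obtained by replacing every $b_j$ by a single letter $b$. The index $j$ can be recovered from the preceding letter, so this is a conjugacy with the stated radii.

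In $X$, all words over $D^m$ have the same follower set, and there are $2m$ words of each length ending in some $a_j$ or $b_j$. Every other word ends in $b_j z$ for a nonempty word $z$ over $D^m$, and its follower set is $\{v \in (D^m)^{\mathbb{N}} : v_j \in F_M(z_j)\}$. Hence $|F_X(n)| \leq 1 + 2m + m \sum_{i=1}^{n-1} |F_M(i)|$, and $h_F(X) \leq h_F(M)$.

Now let $z$ have arbitrary tracks $z_1, \ldots, z_m \in L_n(M)$. A sequence $v$ over $D^m$ follows $bz$ in $Y$ exactly when $v_j \in F_M(z_j)$ for some $j$. That is,
\[
(D^m)^{\mathbb{N}} \setminus F_Y(bz) = \prod_{j=1}^m \bigl( D^{\mathbb{N}} \setminus F_M(z_j) \bigr).
\]
Each factor contains $ccc\ldots$, so the product is nonempty and determines its factors. Therefore $|F_Y(n+1)| \geq |F_M(n)|^m$, and $h_F(Y) \geq m \, h_F(M) > C h_F(X)$.
\end{proof}

\end{document}
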